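\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Indices of holomorphic foliations and the $\mu$-constant problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a L\^e--Ramanujam theorem for foliations on $(\C^2,0)$: a non-dicritical unfolding with constant Milnor number admits a simultaneous reduction of singularities and is topologically trivial. Saddle-nodes in any position are allowed. More generally, a non-dicritical unfolding can neither split a singularity nor change its type without creating singular points with a holomorphic first integral, and we give a bifurcation formula for their number. The proof encodes the tangent saddle-nodes in a complete ideal, whose multiplicity is conserved by the Baum--Bott, Camacho--Sad and GSV indices. For dicritical unfoldings the theorem is false: the Milnor number can be constant while the algebraic multiplicity drops from any $m\ge 3$ to $2$.
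\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Milnor number controls the topology of a family of plane curves. A family with constant Milnor number is equisingular \cite{LR}, and a singularity cannot split into several ones with the same total Milnor number \cite{Gab,Laz,Le}. For a foliation $\F$ on $(\C^2,0)$, the Milnor number is still a topological invariant \cite{CLS}. Falla Luza, Fern\'andez-P\'erez, Mar\'in and Rosas \cite{FFMR} computed it, along with the other classical indices, from the reduction of singularities of a generalized curve, and applied their formulas to pencils and unfoldings. The formulas were extended to arbitrary germs in \cite{FFM}.

This paper is about the converse problem: \emph{does the Milnor number determine the reduction of singularities along a family?} The families of foliations which correspond to families of functions are the \textbf{unfoldings} of Suwa and Mattei \cite{Suwa,Mattei}. An unfolding is a foliation $\G$ on $(\C^3,0)$ given by
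\[
\Omega=P\,dx+Q\,dy+h\,dt,\qquad \Omega\wedge d\Omega=0,
\]
such that $P\,dx+Q\,dy$ has an isolated zero on the plane $t=0$. We always assume $\Omega(0)=0$, and we write $\F_t$ for the foliation induced on the plane with coordinate $t$.

We say that $\G$ is \textbf{non-dicritical} if every sequence of blow-ups with smooth centres in the singular sets produces only invariant exceptional divisors \cite{CC}. We say that $\G$ is \textbf{equisingular} \cite{Mattei} if the blow-ups reducing $\F_0$ extend to blow-ups of singular curves which are graphs over the $t$-axis, after which the foliation and the exceptional divisor are locally products over the $t$-axis.

\begin{theorem}\label{main}
For a non-dicritical unfolding $\G$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every singular point of $\F_t$ is singular for $\G$, that is, $h\in\sqrt{(P,Q)}$.
\item $\Sing\G$ contains a section $t\mapsto\sigma(t)$ with $\mu_{\sigma(t)}(\F_t)$ constant.
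\item $\G$ is equisingular.
\end{enumerate}
In this case the algebraic multiplicity of $\F_t$ is constant and $\G$ is topologically trivial.
\end{theorem}

The hypothesis on $\G$ cannot be dropped, even when there is a meromorphic first integral.

\begin{theorem}\label{counter}
For $m\ge3$, the unfolding with first integral $(x^m+txy+y^m)^{m-1}/y^m$ is singular along the $t$-axis and satisfies $\mu_0(\F_t)=m^2$ for all $t$. The algebraic multiplicity of $\F_t$ is $m$ for $t=0$ and $2$ for $t\neq0$.
\end{theorem}

Thus the equimultiplicity of $\mu$-constant families, which holds for isolated singularities of holomorphic functions in every dimension \cite{FBP}, fails for foliations already in the plane.

When the foliations are generalized curves, or more generally of second class, their reduction is governed by their separatrices \cite{CLS,MS}. In that case Theorem~\ref{main} is essentially the theorem for curves, applied to the invariant surface of Cano and Cerveau \cite{CC}. The new case, to our knowledge, is that of tangent saddle-nodes, where the separatrices do not even determine the multiplicity. We replace the missing separatrices by the general element of a complete ideal. A formula of Fern\'andez-P\'erez and Mol \cite{FM} expresses the multiplicity of this ideal in terms of indices, so it is conserved in families. A positivity property of the logarithmic normal bundle then forces the ideal to vary flatly when $\mu$ is constant.

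Our hypothesis concerns the three-dimensional foliation $\G$. We have not been able to decide whether it is enough to assume that each $\F_t$ is non-dicritical.

Section~2 introduces the ideal and relates it to the indices. Section~3 studies its behaviour in an unfolding. Section~4 contains the bifurcation formula, the proofs of the two theorems, and further examples.

\section{Milnor number and indices from the excess ideal}

In this section germs are formal and $\OO=k[[x,y]]$, with maximal ideal $\fm$, where $k$ is algebraically closed of characteristic zero. The classical formulas recalled here are algebraic identities in finitely many Taylor coefficients, so they hold in this setting. We write $\nu$ for algebraic multiplicities and $i(\cdot,\cdot)$ for intersection numbers.

Let $\F$ be a singular non-dicritical foliation given by $\omega=P\,dx+Q\,dy$. Let $S$ be a reduced equation of the union of its formal separatrices, which is non-empty by \cite{CS}. Then $QS_x-PS_y=\kappa S$ for some $\kappa\in\OO$. In generic linear coordinates, the Milnor number, the indices along $S$ and the Baum--Bott index are
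\begin{equation}\label{defs}
\begin{aligned}
\mu(\F)&=i(P,Q), & GSV&=i(S,Q)-i(S,S_y),\\
CS&=\Res\begin{bmatrix}\kappa S_y\,dx\wedge dy\\ Q,\ S\end{bmatrix}, &
BB&=\Res\begin{bmatrix}(Q_x-P_y)^2dx\wedge dy\\ Q,\ -P\end{bmatrix}.
\end{aligned}
\end{equation}

Let $\pi:Y\to(k^2,0)$ be a reduction of singularities with at least one blow-up, and let $E=\sum E_j$ be its reduced exceptional divisor. Write $\pi^*S=\bar S+T$, with $\bar S$ the strict transform, and put $D=\bar S+E$. The singular points $q$ of $\pi^*\F$ are the double points of $D$. Let $R$ be the divisor of zeros of $\pi^*\omega$. It determines the multiplicities $\ell_j$ of the foliation at the successive centres. The blow-up formulas \cite{Brunella,FFMR} read
\begin{equation}\label{blowup}
\begin{gathered}
\mu(\F)=\sum_j(\ell_j^2-\ell_j-1)+\sum_q\mu_q,\\
BB=\sum_qBB_q-R^2,\qquad CS=\sum_qCS_q(\bar S)-T^2.
\end{gathered}
\end{equation}

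Put $Z=R-T+E$. Then $\pi^*(\omega/S)$ is a nowhere vanishing section $\eta$ of $\Omega^1_Y(\log D)\otimes\OO_Y(-Z)$. Its residue along a component of $D$ is a section of $\OO_Y(-Z)$ on that component, which does not vanish at smooth points of $D$. At a double point $q$ we have
\[
\eta=a_1\frac{dz_1}{z_1}+a_2\frac{dz_2}{z_2},
\]
where $m_1a_1(q)+m_2a_2(q)\ne0$ for all positive integers $m_1,m_2$, because $q$ is reduced. Hence
\begin{equation}\label{muq}
\mu_q=i(a_1z_2,a_2z_1)=1+\ord(a_1|_{z_1=0})+\ord(a_2|_{z_2=0}).
\end{equation}

\begin{lemma}\label{nef2}
The divisor $-Z$ is $\pi$-nef. A further blow-up at a point of $E$ replaces $Z$ by its pull-back.
\end{lemma}

\begin{proof}
The residue along $E_j$ is a non-zero section of $\OO_{E_j}(-Z)$, so $-Z\cdot E_j\ge0$. After a further blow-up, the pull-back of $\eta$ is logarithmic. Its residue along the new curve is the sum of the residues at the centre, which is not zero.
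\end{proof}

\begin{definition}
The \textbf{excess ideal} of $\F$ is $\fa=\pi_*\OO_Y(-Z)$.
\end{definition}

By the theory of complete ideals \cite{Lipman}, the ideal $\fa$ is integrally closed, $\fa\OO_Y=\OO_Y(-Z)$, and $\fa^n=\pi_*\OO_Y(-nZ)$. We have $\fa=\OO$ exactly when no saddle-node has its weak separatrix in $E$, that is, when $\F$ is of second class. The order of $\fa$ is the tangency excess considered in \cite{Genzmer,FM}.

Let $\varphi$ be a general element of $\fa$. Its strict transform is smooth and meets $E$ transversely at $r=-Z\cdot E$ smooth points of $D$. Denoting multiplier ideals by $\J$, we set
\[
e=-Z^2,\quad \iota=i(S,\varphi),\quad \lambda=\dim\OO/\fa,\quad
\delta=\dim\OO/\J(\fa),\quad \delta'=\dim\OO/\J(\fa^{1-\epsilon}),
\]
where $0<\epsilon\ll1$. Thus $e$ is the Hilbert--Samuel multiplicity of $\fa$. All five numbers vanish if $\fa=\OO$.

\begin{lemma}\label{ideal}
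If $\fa\ne\OO$, then $\lambda=e-\delta$ and $\mu(\varphi)=\delta+\delta'$.
\end{lemma}

\begin{proof}
Let $\tau_j$ be the multiplicities of $\varphi$ at the centres. Then $e=\sum\tau_j^2$, and $\lambda=\sum\tau_j(\tau_j+1)/2$ by the Hoskin--Deligne formula. The ideal $\J(\fa)=\pi_*\OO_Y(K_\pi-Z)$ is the adjoint ideal of $\varphi$. Hence $\delta=\sum\tau_j(\tau_j-1)/2$ is the delta invariant of $\varphi$, which gives the first equality.

Next, $\J(\fa^{1-\epsilon})=\pi_*\OO_Y(K_\pi-Z+E)$ and $R^1\pi_*\OO_Y(K_\pi-Z)=0$. Therefore $\delta-\delta'=h^0(E,\omega_E(-Z))=r-1$, since $E$ is a tree of rational curves on which $-Z$ is nef of degree $r>0$. Milnor's formula $\mu(\varphi)=2\delta-r+1$ gives the second equality.
\end{proof}

The third formula below is due to Fern\'andez-P\'erez and Mol \cite[Theorem I]{FM}. The other two are variants of known formulas \cite{Genzmer,FFM}. We prove them in the form that we need.

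\begin{theorem}\label{plane}
With the above notation,
\begin{align}
\nu(\F)&=\nu(S\varphi)-1,\label{f1}\\
\mu(\F)&=\mu(S\varphi)+GSV-\iota,\label{f2}\\
e&=BB-CS-2\,GSV.\label{f3}
\end{align}
\end{theorem}

\begin{proof}
The map $\pi$ also reduces the foliation $d(S\varphi)=0$, and the divisor of zeros of $\pi^*d(S\varphi)$ is $T+Z-E=R$. The two foliations therefore have the same numbers $\ell_j$. This proves \eqref{f1}.

Let $N$ be the number of double points of $D$, and let $w$ be the number of zeros of the residue of $\eta$ along $\bar S$. The residues along the $E_j$ have $r$ zeros in all, so \eqref{muq} gives $\sum_q\mu_q=N+r+w$. The transform of $d(S\varphi)=0$ has $N+r$ singular points, all non-degenerate. By \eqref{blowup}, $\mu(\F)=\mu(S\varphi)+w$. On the other hand, $GSV$ is the total order of the residue $Q/S_y$ of $\omega/S$ on the branches of $S$. Thus
\[
GSV=Z\cdot\bar S+w=\iota+w,
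\]
and \eqref{f2} follows.

At a reduced singular point, $BB_q$ is the sum of the two Camacho--Sad indices plus $2\mu_q$, as one sees on the formal normal forms. The Camacho--Sad theorem on each $E_j$ gives
\[
\sum_qBB_q-\sum_qCS_q(\bar S)=\sum_jE_j^2+2(N+r+w)=E^2-2T\cdot E-2Z\cdot E+2w.
\]
Substitute this in \eqref{blowup}, with $R=T+Z-E$. Since $-T\cdot Z=\iota$, we obtain $BB-CS=2w-2T\cdot Z-Z^2=2\,GSV+e$.
\end{proof}

\begin{example}
The Poincar\'e--Dulac node $x\partial_x+(ny+x^n)\partial_y$ has the single separatrix $S=x$. Here $BB=(n+1)^2/n$, $CS=1/n$ and $GSV=1$. The excess ideal is $(y,x^n)$, of multiplicity $e=n$.
\end{example}

\section{Indices in non-dicritical unfoldings}

Throughout this section $\G$ is a non-dicritical unfolding.

\subsection{The generic fibre}
Since invariant surfaces may diverge, we work in $A=\C[[x,y,t]]$. Let $K$ be the field of Puiseux series in $t$. A \textbf{point of the generic fibre} is a pair $p\in K^2$ of series of positive order. Every element of $A$ has a Taylor expansion at $p$ with coefficients in $K$. A subscript $p$ denotes this expansion, and a subscript $0$ denotes restriction to $t=0$.

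The singular points of the generic fibre of $\G$ are the Puiseux parametrizations of the curve $P=Q=0$. They correspond to the singular points of $\F_t$ for small $t\ne0$, with the same multiplicities and Milnor numbers.

Suppose that $a,b\in A$ and $i(a_0,b_0)<\infty$. Then $A/(a,b)$ is finite and free over $\C[[t]]$. Lengths and Grothendieck residues commute with base change, so
\begin{equation}\label{cons}
\sum_pi(a_p,b_p)=i(a_0,b_0),\qquad
\sum_p\Res_p\begin{bmatrix}g\,dx\wedge dy\\ a,\ b\end{bmatrix}\in
\Res\begin{bmatrix}g_0\,dx\wedge dy\\ a_0,\ b_0\end{bmatrix}+t\C[[t]]
\end{equation}
for every $g\in A$.

\subsection{The invariant surface}
We use the following theorem. Its three items are read off from the formal normal forms of simple singularities.

\begin{theorem}[Cano--Cerveau \cite{CC}]\label{CC}
There is a finite sequence $\Pi:M\to(\C^3,0)$ of blow-ups with smooth centres in the singular sets such that $\Pi^*\G$ has only simple singularities. The foliation $\G$ has finitely many formal invariant surfaces. Let $S\in A$ be a reduced equation of their union. After base change to $A$, let $\mathcal D$ be the union of its strict transform and the exceptional divisor. Then:
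\begin{enumerate}[(1)]
\item $\mathcal D$ is an invariant simple normal crossings divisor containing $\Pi^{-1}(0)$, and $\Sing\Pi^*\G=\Sing\mathcal D$.
\item At each point of $\Pi^{-1}(0)$ there are formal coordinates in which $\mathcal D=\{z_1\cdots z_s=0\}$ and $\Pi^*\G$ is given by $\sum_{j\le s}a_j\,dz_j/z_j$, with $\sum m_ja_j(0)\ne0$ for all positive integers $m_j$.
\item The generic transversal type along each curve of $\Sing\mathcal D$ is reduced.
\end{enumerate}
\end{theorem}

By (2), there is a divisor $\ZZ$, supported on the exceptional divisor, such that $\Pi^*(\Omega/S)$ is a nowhere vanishing section of $\Omega^1_M(\log\mathcal D)\otimes\OO_M(-\ZZ)$.

\begin{lemma}\label{fibres}
The foliation $\F_0$ is non-dicritical, and $S_0$ is a reduced equation of the union of its formal separatrices. Let $p$ be a singular point of the generic fibre.
\begin{enumerate}[(i)]
\item If $p\in\Sing\G$, the same two statements hold for $\F_p$ and $S_p$. The excess ideal $\fa_p$ is defined by the restriction of $\ZZ$.
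\item If $p\notin\Sing\G$, then $S(p)\ne0$ and $BB_p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A formal separatrix $\gamma$ of $\F_0$ is not contained in $\Sing\G$, so it lifts to an arc through a point of $\Pi^{-1}(0)$. Suppose $\gamma$ is not contained in $S$. Then the pull-back of the form in (2) has residue $\sum a_j(0)\ord(z_j\circ\gamma)\ne0$, contradicting the invariance of $\gamma$. The plane $t=0$ is not invariant, so $S_0\ne0$. Hence $\F_0$ has finitely many separatrices and is non-dicritical. Conversely, the branches of $S_0$ are invariant because $S$ divides $\Omega\wedge dS$.

To see that $S_0$ is reduced, let $B$ be the local ring of $A/(S)$ at the generic point of one of its branches. One of $P,Q$ is a unit there, say $P$. The vector field $\xi=\partial_t-(h/P)\partial_x$ is tangent to $\G$, so it induces a derivation of $B$ with $\xi(t)=1$. By Zariski's lemma on derivations, $\widehat B\cong(B/tB)[[t]]$. Since $B$ is reduced and excellent, $B/tB$ is reduced.

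Over $K$ the map $\Pi$ is a sequence of blow-ups of points, and by generic smoothness $\mathcal D$ restricts to a normal crossings divisor. By (1) and (3), the induced foliation is regular at the smooth points of this divisor and reduced at its double points. So $\Pi$ reduces $\F_p$ for $p\in\Sing\G$, with invariant exceptional curves. The formal separatrices of $\F_p$ are therefore the branches of $S_p$. Restriction to the generic fibre preserves the residues along $\mathcal D$, so $\ZZ$ restricts to the divisor $Z$ of Section~2. (If $p$ is not blown up, it is a double point of $S$ and $\fa_p$ is trivial.) This proves (i).

The same description shows that a singular point lying on $S$ belongs to $\Sing\G$. Finally, the integrability condition is
\[
h(Q_x-P_y)+P(h_y-Q_t)+Q(P_t-h_x)=0.
\]
If $h(p)\ne0$, it gives $Q_x-P_y\in(P,Q)$ at $p$, so $BB_p=0$.
\end{proof}

From now on, sums over $p$ run over the points of the generic fibre in $\Sing\G$. For any invariant $b$ of Section~2 we put
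\[
\Delta b=b(\F_0)-\sum_pb(\F_p).
\]

\subsection{Conserved quantities}

\begin{proposition}\label{conserved}
We have $\Delta GSV=0$ and $\Delta e=0$.
\end{proposition}

\begin{proof}
Choose $x,y$ generic for $\F_0$, and apply \eqref{cons} to the expressions \eqref{defs}. At a point of $S$ where the foliation is regular, $Q/S_y$ is a unit on the smooth curve $S$ and $\kappa\,dx/Q$ is regular on it. Such a point contributes neither to $GSV$ nor to $CS$. By Lemma~\ref{fibres}(ii), the singular points outside $\Sing\G$ contribute to none of the three indices.

Hence $\Delta GSV=0$, while $\Delta CS$ and $\Delta BB$ lie in $t\C[[t]]$. By \eqref{f3} the integer $\Delta e$ lies in $t\C[[t]]$, so it is zero.
\end{proof}

\subsection{Semicontinuity}
A priori the excess ideals $\fa_0$ and $\fa_p$ are not fibres of one ideal of $A$. The next lemma compares them asymptotically. A bar denotes integral closure.

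\begin{lemma}\label{approx}
There is an integer $c\ge1$ with the following property. For every $l\ge1$ there are an integer $n\ge1$ and an ideal $I\subset\C\{x,y,t\}$, with zero set contained in $\Sing\G$, such that
\[
I_p\subset\fa_p^{\,ln}\quad\text{for all }p,\qquad\text{and}\qquad \fa_0^{\,ln}\fm^{cn}\subset\overline{I_0}.
\]
\end{lemma}

\begin{proof}
We first show that $-\ZZ$ is $\Pi$-nef. Let $C\subset\Pi^{-1}(0)$ be an irreducible curve. The components of $\mathcal D$ through a general point of $C$ contain $C$. By Theorem~\ref{CC}(2), the residue along one of them does not vanish at that point. This residue is a section of $\OO(-\ZZ)$ on that component, so $-\ZZ\cdot C\ge0$.

Choose an effective exceptional divisor $G$ with $-G$ $\Pi$-ample. Then $-l\ZZ-G$ is $\Pi$-ample, so $\OO_M(-n(l\ZZ+G))$ is generated by its sections for some $n$. Let $I$ be its direct image. The first inclusion follows from Lemma~\ref{fibres}(i).

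Take a reduction $Y$ of $\F_0$ on which the inclusion of the plane $t=0$ lifts to a morphism $\rho:Y\to M$. The set $\rho^{-1}(\mathcal D)$ is the total transform $D$ of $S_0$. Since $\rho$ pulls back logarithmic forms to logarithmic forms, the divisor $Z$ of $\F_0$ satisfies $Z\ge\rho^*\ZZ$. The divisor $\rho^*G$ is exceptional, so we can fix $c$, independent of $l$, with $\fm^c\OO_Y\subset\OO_Y(-\rho^*G)$. Then
\[
\fa_0^{\,ln}\fm^{cn}\OO_Y\subset\OO_Y(-n\rho^*(l\ZZ+G))=I_0\OO_Y,
\]
which is the second inclusion.
\end{proof}

\begin{proposition}\label{semi}
The numbers $\Delta\mu(S)$, $\Delta\iota$, $\Delta\delta$ and $\Delta\delta'$ are non-negative.
\end{proposition}

\begin{proof}
For $\mu(S)$, apply \eqref{cons} to $(S_x,S_y)$. For the others, let $I$ be given by Lemma~\ref{approx}, with $l$ large.

For a general $\psi\in I$, \eqref{cons} gives
\[
ln\sum_p\iota(\F_p)\le\sum_pi(S_p,\psi_p)\le i(S_0,\psi_0)\le ln\,\iota(\F_0)+cn\,\nu(S_0).
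\]
Dividing by $ln$ and letting $l\to\infty$, we get $\Delta\iota\ge0$.

Now fix a rational $s>0$ and put $\gamma=s/(ln)$. The restriction theorem for multiplier ideals \cite[Theorem 9.5.1]{Lazarsfeld} states that $\J(I_0^\gamma)\subset\J(I^\gamma)_0$. On the generic fibre $\J(I^\gamma)_p=\J(I_p^\gamma)$, because a log resolution restricts to a log resolution. For large $l$ we obtain
\[
\J(I^\gamma)_p\subset\J(\fa_p^s),\qquad
\J(I^\gamma)_0\supset\J(\fa_0^s\,\fm^{cs/l})=\J(\fa_0^s).
\]
The rank of the finite $\C[[t]]$-module $A/\J(I^\gamma)$ is at most the dimension of its fibre at $t=0$. Hence
\[
\sum_p\dim\OO/\J(\fa_p^s)\le\dim\OO/\J(\fa_0^s).
\]
It remains to take $s=1$ and $s=1-\epsilon$.
\end{proof}

Let $\ZZ'$ be the part of $\ZZ$ which dominates the $t$-axis, and let $\fA\subset A$ be the ideal generated by $\Pi_*\OO_M(-\ZZ')$. Then $\fA_p=\fa_p$ for every $p$. The finite $\C[[t]]$-module $A/\fA$ has no torsion, so
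\begin{equation}\label{flat}
\dim\OO/\fA_0=\sum_p\lambda(\F_p).
\end{equation}
The next lemma is in the spirit of Teissier's principle of specialization of integral dependence.

\begin{lemma}\label{limit}
We have $\fA_0\subset\fa_0$.
\end{lemma}

\begin{proof}
We may assume $\fa_0\ne\OO$. With $I$ as in Lemma~\ref{approx}, put $L=\fA^{ln}+IA$. Lift two generators of a reduction of $L_0$ to $L$. By \eqref{cons}, the Hilbert--Samuel multiplicities satisfy $e(L_0)\ge\sum_pe(L_p)$.

Now $L_p=\fa_p^{\,ln}$ and $(\fA_0+\fa_0)^{ln}\fm^{cn}\subset\overline{L_0}$. Using $\Delta e=0$, we get
\[
e\big((\fA_0+\fa_0)^l\fm^c\big)\ge l^2\sum_pe(\fa_p)=l^2e(\fa_0).
\]
Divide by $l^2$ and let $l\to\infty$. This gives $e(\fA_0+\fa_0)\ge e(\fa_0)$, so the two multiplicities are equal. By Rees's theorem \cite{Rees}, two nested $\fm$-primary ideals with the same multiplicity have the same integral closure. Since $\fa_0$ is integrally closed, it contains $\fA_0$.
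\end{proof}

\section{The $\mu$-constant problem}

\subsection{A bifurcation formula for unfoldings}
At a singular point of $\F_t$ outside $\Sing\G$, the foliation $\F_t$ has a holomorphic first integral, by the Frobenius theorem. Let $b(\G)$ be the sum of the Milnor numbers of these points, for small $t\ne0$. Condition (a) of Theorem~\ref{main} says that $b(\G)=0$.

\begin{theorem}[Bifurcation formula]\label{bif}
Let $\G$ be a non-dicritical unfolding. Let $n(\G)$ be the number of points $p$ at which $\F_p$ is not of second class. Then
\[
b(\G)=\Delta\mu(S)+\Delta\iota+\Delta\delta+\Delta\delta'+\max\{n(\G)-1,0\},
\]
and every term on the right is non-negative.
\end{theorem}

\begin{proof}
By \eqref{cons}, $b(\G)=\Delta\mu(\F)$. When $\fa\ne\OO$ we have $\mu(S\varphi)=\mu(S)+\mu(\varphi)+2\iota-1$. Hence \eqref{f2} and Lemma~\ref{ideal} give
\[
\mu(\F)=\mu(S)+GSV+\iota+\delta+\delta'-\chi,
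\]
where $\chi=1$ if $\fa\ne\OO$ and $\chi=0$ otherwise. Since $\Delta e=0$, we have $\fa_0=\OO$ if and only if $n(\G)=0$. Thus $-\Delta\chi=\max\{n(\G)-1,0\}$. Propositions~\ref{conserved} and~\ref{semi} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We need the classical result for curves in the following form.

\begin{theorem}[\cite{Gab,Laz,Le,LR}]\label{curves}
Let $\Gamma\in A$, with $\Gamma_0$ reduced and singular. The Milnor numbers of the singular points of the generic fibre of $\Gamma=0$ add up to at most $\mu(\Gamma_0)$. If equality holds, there is exactly one such point, and its multiplicity is $\nu(\Gamma_0)$.
\end{theorem}

The references treat convergent families. A formal family is induced by a formal arc in the base of an algebraic miniversal deformation of $\Gamma_0$. One applies the convergent statement to general points of the Zariski closure of that arc near the origin.

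\begin{proposition}\label{step}
If $\G$ is non-dicritical and $b(\G)=0$, then $\F_t$ has a single singular point for small $t$. It depends holomorphically on $t$ and has multiplicity $\nu(\F_0)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{bif}, $\Delta\iota=\Delta\delta=0$. Since $\Delta e=0$, Lemma~\ref{ideal} gives $\Delta\lambda=0$. By \eqref{flat}, the ideals $\fA_0$ and $\fa_0$ have the same colength. Lemma~\ref{limit} now shows that
\[
\fA_0=\fa_0.
\]

Let $\varphi$ be a general $\C$-linear combination of generators of $\fA$. Then $\varphi_0$ is a general element of $\fa_0$. Each $\varphi_p$ is a general element of $\fa_p$ as well, because $\C$-points are Zariski dense in an affine space over $K$. Put $\Gamma=S\varphi$. By \eqref{f2},
\[
\mu(\Gamma_0)-\sum_p\mu(\Gamma_p)=\Delta\mu(\F)-\Delta GSV+\Delta\iota=0.
\]
By \eqref{f1}, the curves $\Gamma_0$ and $\Gamma_p$ are all singular. Theorem~\ref{curves} shows that there is exactly one point $p$, and
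\[
\nu(\F_p)=\nu(\Gamma_p)-1=\nu(\Gamma_0)-1=\nu(\F_0).
\]
The reduced curve $P=Q=0$ then has degree one over the $t$-axis, so it is the graph of a holomorphic map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conservation of the total Milnor number gives (b)$\Rightarrow$(a). The first formula of \eqref{blowup} gives (c)$\Rightarrow$(b).

Assume (a). By Proposition~\ref{step}, after a translation depending on $t$, the set $P=Q=0$ is the $t$-axis, and $\nu=\nu_0(\F_t)$ is constant. Blow up this axis and divide the pull-back of $\Omega$ by the $\nu$-th power of an equation of the exceptional divisor $H$. We obtain a form $\tilde\omega+\tilde h\,dt$, with $\tilde h$ a priori meromorphic.

Since $\F_0$ is non-dicritical of multiplicity $\nu$, the form $\tilde\omega$ has isolated zeros on $t=0$, where it defines the transform of $\F_0$. Since $\G$ is non-dicritical, $H$ is invariant, and this forces $\tilde h$ to be holomorphic and zero on $H$. All zeros of $\tilde\omega$ lie on $H$. Therefore, at each singular point of the transform of $\F_0$, the transform of $\G$ is again a non-dicritical unfolding satisfying (a). We repeat this step along a reduction of $\F_0$, which is finite by Seidenberg's theorem.

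Let $\tilde\Omega=\tilde\omega+\tilde h\,dt$ define the final foliation near a point over the origin. We claim that there is a holomorphic vector field $\xi$ with $\xi(t)=1$ and $\tilde\Omega(\xi)=0$.
\begin{itemize}
\item If $\tilde\omega$ does not vanish, this is clear.
\item At a non-degenerate singular point, the coefficients of $\tilde\omega$ generate the ideal of the singular curve, which contains $\tilde h$.
\item At a saddle-node, $d\tilde\Omega$ does not vanish on the plane $t=0$. Its kernel is spanned by a field $\xi$ with $\xi(t)=1$, and integrability gives $\tilde\Omega(\xi)=0$. This is Kupka's argument.
\end{itemize}
The flow of $\xi$ preserves the foliation and its invariant divisors, so it gives the local product structure. This proves (c).

Finally, as in \cite{Mattei}, glue the fields $\xi$ by a partition of unity. The resulting smooth lift of $\partial_t$ is tangent to the foliation and to the exceptional divisor. Integrating it over the radii of the $t$-disc trivializes a neighbourhood of that divisor. This trivialization descends to a homeomorphism of $(\C^3,0)$ which preserves $t$ and sends $\F_0\times(\C,0)$ to $\G$.
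\end{proof}

\subsection{Dicritical unfoldings and pencils}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $f=x^m+txy+y^m$ and $u=f_x=mx^{m-1}+ty$. The unfolding is given by $(m-1)y\,df-mf\,dy$, whose coefficients are
\[
P=(m-1)yu,\qquad Q=-xu+m(m-2)y^m,\qquad h=(m-1)xy^2.
\]
They all vanish on the $t$-axis. For every $t$,
\[
\mu_0(\F_t)=i(y,xu)+i(u,y^m)=m+m(m-1)=m^2.
\]
For $t=0$, the coefficients $P$ and $Q$ are homogeneous of degree $m$. For $t\ne0$, their initial terms are $(m-1)ty^2$ and $-txy$.
\end{proof}

\begin{example}
Even when all members of a pencil are reduced, the Milnor number $\mu(f,g)=\mu_0(g\,df-f\,dg)$ does not control its topology in families. Take $f=x^3+tx^2y+y^4$ and $g=y^3+x^4$. Then $i(f,g)=9$, and the generic member has Milnor number $4$. For $t=0$ there are two bifurcation fibres, both of type $E_6$. For small $t\ne0$ there are three: $g$ is of type $E_6$, while $f$ and $f-\frac{4t^3}{27}g$ are of type $D_5$. The bifurcation formula for pencils \cite{FFMR} gives $\mu(f,g)=29$ in both cases.
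\end{example}

\begin{example}
Integrability is also needed in Theorem~\ref{main}. For $a\notin\mathbb Q$ and $m\ge3$, consider the deformation
\[
\omega_t=(x^{m-1}+ty)(ay\,dx-x\,dy)+y^m\,dy.
\]
One blow-up reduces $\omega_0$, with irrational indices, so $\omega_0$ is a non-dicritical generalized curve. The computation above gives $\mu_0(\omega_t)=m^2$ for all $t$, while the multiplicity drops from $m$ to $2$.
\end{example}

\subsection{Universal unfoldings}
Mattei \cite{Mattei} proved that a non-dicritical germ has a universal equisingular unfolding. Its base is smooth of dimension $\sum_j(\ell_j-1)(\ell_j-2)/2$, where the $\ell_j$ are the multiplicities at the centres of the reduction. Theorem~\ref{main} gives a numerical characterization of the unfoldings that it classifies.

\begin{corollary}
A non-dicritical unfolding of $\F_0$, singular along the $t$-axis, is induced from Mattei's universal equisingular unfolding if and only if $\mu_0(\F_t)$ is constant.
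\end{corollary}

\end{document}
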